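\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\fai}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\loc}{\mathrm{loc}}

\title{Atoms and duality for local Musielak--Orlicz Hardy spaces\\
via dyadic cubes in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fai$ be a growth function satisfying Rychkov's local weight condition
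uniformly in the growth variable. D.~Yang and S.~Yang characterized the local
Hardy space $h_\fai(\rn)$ by atoms and proved that its dual is
$\bmo_\fai(\rn)$. We give a short, self-contained proof of both statements in
their full range of parameters. The addition map $(\rn)^L\to\rn$ turns
indicators of dyadic cubes into B-splines, which are smooth enough to be tested
against a distribution. We can therefore run the stopping time argument for
dyadic martingales in the higher dimension and then average over fibres. The
resulting atoms are bounded because a sum telescopes. No Whitney covering,
Calder\'on--Zygmund decomposition, reproducing formula or dense subspace is
needed to construct them.
\end{abstract}

\noindent\textbf{MSC:} 42B30, 42B35, 42B25, 46E30.

\section{Introduction}\label{s1}

The atomic decomposition of $H^p(\rn)$, $p\in(0,1]$, is due to Coifman
\cite{co} and Latter \cite{la}. Goldberg \cite{go} developed the local spaces
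$h^p(\rn)$, in which only small atoms need cancellation, and identified
$\bmo(\rn)$ as the dual of $h^1(\rn)$. Bui \cite{bu} allowed Muckenhoupt
weights. Rychkov \cite{ry} introduced the larger class of local weights, for
which Tang \cite{ta} obtained the atomic decomposition; see \cite{inns} for
variable exponents.

Ky \cite{ky} replaced $t^pw(x)$ by a growth function $\fai(x,t)$ in the global
theory. D.~Yang and S.~Yang \cite{yy} then defined the local space
$h_\fai(\rn)$ by a grand maximal function and proved that
\begin{equation}\label{1.1}
h_\fai(\rn)=h^{\fai,q,s}(\rn)\qquad\text{and}\qquad
[h_\fai(\rn)]^*=\bmo_\fai(\rn),
\end{equation}
where $h^{\fai,q,s}(\rn)$ is the atomic space
\cite[Theorems 5.1 and 7.1, Corollary 7.1]{yy}. Their applications to
multipliers and operators rest on \eqref{1.1}. The monograph \cite{ylk}
surveys the Musielak--Orlicz theory.

The difficult step in \eqref{1.1} is to construct bounded atoms, and there are
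two established methods. The one in \cite{ta,ky,yy}, modelled on
\cite[Chapter III]{st}, makes a Calder\'on--Zygmund decomposition at each
height $2^k$. It requires Whitney cubes, estimates for the maximal functions
of the good and bad parts, and a dense subspace of functions. It also requires
correcting polynomials, because the partitions of unity at consecutive heights
are not nested. In \cite{yy} one must moreover compare two grand maximal
functions in advance.

The other method, of Calder\'on \cite{ca} and Wilson \cite{wi}, cuts a
reproducing formula into pieces. Chen and Tan \cite{ct} use a square function
version for $h^p_w(\rn)$, with $w\in A_\infty$ and $L^q$ atoms, $q<\infty$.
The closest predecessor of the present paper is the work of Dekel,
Kerkyacharian, Kyriazis and Petrushev \cite{dkkp}, who obtain bounded atoms in
$H^p(\rn)$ directly from the maximal function. Their sums telescope except
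near the edges of the pieces. The edges are handled by a case analysis,
followed by a Whitney covering and a study of neighbouring balls.

For dyadic martingales these problems do not arise: cubes are nested, and a
stopped sum of differences telescopes exactly (see Herz \cite{he}). The
obstacle to using this argument on $\rn$ is that a distribution cannot be
tested against the indicator of a cube. We remove it with the map
$$\pi(y_1,\dots,y_L):=y_1+\cdots+y_L.$$
Integrating the indicator of a dyadic cube of $(\rn)^L$ over the fibres of
$\pi$ gives a B-spline of class $C^{L-2}$. Thus we have nested cubes in
$(\rn)^L$, where we stop and telescope, and smooth bumps in $\rn$, where we
test. Averaging over fibres preserves bounds and vanishing moments, so it
produces atoms.

The ingredients have earlier sources. The description of splines as
projections of cubes is the basis of box spline theory \cite{bhr}. Polynomial
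projections with respect to a bump occur in the classical proof \cite{st}, and
their differences across scales occur in \cite{ddp}. Passing between Hardy or
BMO spaces and martingales goes back to \cite{bgs,gj}, and Auscher and
Hyt\"onen \cite{ah} construct splines by averaging random dyadic cubes. Our
contribution is to use the lifting by $\pi$ to construct atoms with any number
of vanishing moments; we have not found this in the literature. The arguments
outside Section \ref{s4} are standard in kind (compare \cite{st,ky,yy}) and
are given in full.

The paper is arranged as follows. Section \ref{s2} collects elementary facts
on growth functions. In Section \ref{s3} we define the spaces and estimate the
maximal function of an atom. Section \ref{s4} contains the construction
(Theorem \ref{t4.1}), which does not involve $\fai$. The two assertions of
\eqref{1.1} are Theorems \ref{t5.1} and \ref{t6.2}. No result of \cite{yy} is
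used. Beyond basic measure and distribution theory, we quote only the maximal
theorem for centred cubes, stated in the proof of Lemma \ref{l2.3}. The
single-kernel maximal characterizations, finite decompositions and
applications in \cite{yy} are not needed here and are not reproved.

We end with notation. We write $A\ls B$ if $A\le CB$, where $C$ depends only
on fixed parameters, and $\mathbb N:=\{0,1,\dots\}$. Cubes have sides parallel
to the axes; dyadic cubes are half-open and all others are closed. The side
length of $Q$ is $\ell(Q)$, and $KQ$ is the concentric cube of side
$K\ell(Q)$. The cube with centre $x$ and side $\ell$ is $Q(x,\ell)$. Finally,
$\cd:=C_c^\infty(\rn)$, the space $\cp_s$ consists of the polynomials on $\rn$
of degree at most $s$, and $\psi_t:=t^{-n}\psi(\cdot/t)$.

\section{Preliminaries}\label{s2}

\subsection{Growth functions}

\begin{definition}\label{d2.1}
A measurable function $\fai:\rn\times[0,\infty)\to[0,\infty)$ is a
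\emph{growth function} if the following hold.
\begin{enumerate}
\item[(i)] Each $\fai(x,\cdot)$ is nondecreasing, vanishes exactly at $0$, and
tends to $\fai(x,\infty):=\infty$.
\item[(ii)] For some $p\in(0,1]$, $\fai$ has uniformly lower type $p$ and
upper type $1$, that is,
\begin{equation}\label{2.1}
\fai(x,\theta t)\ls\max\{\theta^p,\theta\}\,\fai(x,t)
\qquad(x\in\rn,\ \theta,t>0).
\end{equation}
\item[(iii)] Each $\fai(\cdot,t)$ is locally integrable and, for some
$r\in(1,\infty)$,
\begin{equation}\label{2.2}
\sup_{t>0}\ \sup_{\ell(Q)\le1}\frac1{|Q|^r}\int_Q\fai(x,t)\,dx
\left(\int_Q\fai(x,t)^{-1/(r-1)}\,dx\right)^{r-1}<\infty.
\end{equation}
\end{enumerate}
Let $i(\fai)$ be the supremum of such $p$ and $q(\fai)$ the infimum of such
$r$, and put $m(\fai):=\lfloor n(q(\fai)/i(\fai)-1)\rfloor$.
\end{definition}

We fix a growth function $\fai$. Then \eqref{2.1} holds for all
$p\in(0,i(\fai))$ and, by H\"older's inequality, \eqref{2.2} holds for all
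$r\in(q(\fai),\infty)$. Write $\fai(E,t):=\int_E\fai(x,t)\,dx$ and
$$\rho(F):=\int_\rn\fai(x,|F(x)|)\,dx,\qquad
\|F\|_\fai:=\inf\{\lambda>0:\rho(F/\lambda)\le1\}.$$
By \eqref{2.1}, a bound $\rho(F/\lambda)\ls1$ gives $\|F\|_\fai\ls\lambda$,
and $\rho(F_j)\to0$ gives $\|F_j\|_\fai\to0$.

Local weights can be integrable. \emph{When $\fai(\rn,1)<\infty$, we count
$\rn$ as a cube of infinite side length.} In all cases
$0<\|\chi_Q\|_\fai<\infty$ for every cube $Q$.

\subsection{Basic properties}

\begin{lemma}\label{l2.2}
{\rm(i)} For $t_i\in[0,\infty]$, we have
$\fai(x,\sum_it_i)\ls\sum_i\fai(x,t_i)$.

{\rm(ii)} If $\sum_i\fai(Q_i,\lambda_i)\le1$ for cubes $Q_i$ and numbers
$\lambda_i\ge0$, then $\sum_i\lambda_i\|\chi_{Q_i}\|_\fai\ls1$.
\end{lemma}

\begin{proof}
If $t:=\sum_it_i\in(0,\infty)$, then \eqref{2.1} gives
$(t_i/t)\fai(x,t)\ls\fai(x,t_i)$, and we sum over $i$. If $t=\infty$, apply
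this to partial sums. For (ii), discard the zero $\lambda_i$ and put
$\gamma_i:=\lambda_i\|\chi_{Q_i}\|_\fai$. The definition of $\|\cdot\|_\fai$
gives $\gamma_i\le1$ and
$1<\fai(Q_i,2\lambda_i/\gamma_i)\ls\gamma_i^{-1}\fai(Q_i,\lambda_i)$.
Multiply by $\gamma_i$ and sum.
\end{proof}

For $H\in[1,\infty)$, let
$M_Hg(x):=\sup_{0<\ell\le H}\ell^{-n}\int_{Q(x,\ell)}|g|$. The next lemma is
the local form of Muckenhoupt's theorem; compare \cite{ry}.

\begin{lemma}\label{l2.3}
Let $r\in(q(\fai),\infty)$, $H\in[1,\infty)$ and $w:=\fai(\cdot,t)$. With
constants independent of $t>0$,
\begin{gather}
\left(\frac1{|Q|}\int_Q|g|\right)^r\ls\frac1{w(Q)}\int_Q|g|^rw
\qquad\text{if }\ell(Q)\le H,\label{2.3}\\
\int_\rn(M_Hg)^rw\ls\int_\rn|g|^rw.\label{2.4}
\end{gather}
\end{lemma}

\begin{proof}
For $\ell(Q)\le1$, \eqref{2.3} follows from H\"older's inequality and
\eqref{2.2}. Otherwise, divide $Q$ into $\lceil2H\rceil^n$ equal subcubes. Two
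adjacent subcubes lie in a cube of twice their side, which is at most $1$.
Taking $g$ to be the indicator of either one shows that their $w$-measures are
comparable. Hence $w(Q)\ls w(S)$ for every subcube $S$. Now apply the first
case to the subcube on which $|g|$ has the largest mean.

Let $M_w^c$ be the maximal operator over centred cubes for the measure
$w\,dx$. By the Besicovitch covering theorem, it is bounded on $L^u(w)$ for
$u>1$, with norm controlled by $n$ and $u$ alone \cite[Section 7.1]{gr}. For
$r_0\in(q(\fai),r)$, \eqref{2.3} gives $(M_Hg)^{r_0}\ls M_w^c(|g|^{r_0})$.
Taking $u=r/r_0$ proves \eqref{2.4}.
\end{proof}

\section{Local Musielak--Orlicz Hardy spaces and their atoms}\label{s3}

\begin{definition}\label{d3.1}
Let $N\in\mathbb N$ and $R>0$. Let $\cd_{N,R}$ be the set of $\psi\in\cd$
supported in $B(0,R)$ with
$\|\psi\|_{C^N}:=\max_{|\alpha|\le N}\|\partial^\alpha\psi\|_\infty\le1$. For
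$f\in\cd'$, put
$$\cg f(x):=\cg_{N,R}f(x):=
\sup\{|\psi_t*f(x)|:0<t<1,\ \psi\in\cd_{N,R}\}.$$
The space $h_{\fai,N,R}(\rn)$ consists of those $f\in\cd'$ for which
$\|f\|_{h_{\fai,N,R}}:=\|\cg f\|_\fai$ is finite.
\end{definition}

The function $\cg f$ is lower semicontinuous. The space $h_{\fai,N}(\rn)$ of
\cite{yy} is the case $R=2^{3(10+n)}$.

\begin{definition}\label{d3.2}
A triplet $(\fai,q,s)$ is \emph{admissible} if $q\in(q(\fai),\infty]$ and
$s\ge m(\fai)$ is an integer. For $b$ supported in a cube $Q$, let
$\|b\|_{L^\infty_\fai(Q)}:=\|b\|_\infty$ and, for $q<\infty$,
$$\|b\|_{L^q_\fai(Q)}:=\sup_{t>0}
\left(\frac1{\fai(Q,t)}\int_Q|b(x)|^q\fai(x,t)\,dx\right)^{1/q}.$$
We call $b$ a \emph{$(q,s)$-block on $Q$} if this norm is finite and, in case
$\ell(Q)<1$, $\int bu=0$ for all $u\in\cp_s$. For blocks $b_i$ on cubes $Q_i$,
put
$$\Lambda_q(\{b_i\}):=\inf\Big\{\lambda>0:
\sum_i\fai\big(Q_i,\|b_i\|_{L^q_\fai(Q_i)}/\lambda\big)\le1\Big\}.$$
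The space $h^{\fai,q,s}(\rn)$ consists of the sums $f=\sum_ib_i$, convergent
in $\cd'$, with $\Lambda_q(\{b_i\})<\infty$ and at most one $Q_i$ equal to
$\rn$. The quasi-norm of $f$ is the infimum of $\Lambda_q(\{b_i\})$ over these
representations.
\end{definition}

Blocks are locally integrable by \eqref{2.3}. They are exactly the multiples
of the atoms of \cite{yy} or, when $Q=\rn$, of the single-atoms.

\begin{theorem}\label{t3.3}
Let $(\fai,q,s)$ be admissible, $N\ge m(\fai)+1$ and $R>0$. Then
$h^{\fai,q,s}(\rn)\subset h_{\fai,N,R}(\rn)$ continuously, and each series in
Definition \ref{d3.2} converges in $h_{\fai,N,R}(\rn)$.
\end{theorem}

The theorem reduces to an estimate for one block.

\begin{lemma}\label{l3.4}
Under the same assumptions, every $(q,s)$-block $b$ on $Q$ satisfies
$$\rho(\cg b)\ls\fai\big(Q,\|b\|_{L^q_\fai(Q)}\big).$$
\end{lemma}

\begin{proof}
Write $m:=m(\fai)$ and $\ell:=\ell(Q)$. Assume
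$\lambda:=\|b\|_{L^q_\fai(Q)}>0$ and let $w:=\fai(\cdot,\lambda)$. Choose
$r\in(q(\fai),q)$ and $p\in(0,i(\fai))$ with $p(n+m+1)>nr$. H\"older's
inequality gives $\int|b|^rw\le\lambda^rw(Q)$. Let $M:=M_{6R+3\sqrt n}$, so
that $\cg b\ls Mb$. By \eqref{2.4}, it suffices to prove
\begin{equation}\label{3.1}
\fai(x,\cg b(x))\ls\big[(M\chi_Q(x))^r+(Mb(x)/\lambda)^r\big]w(x).
\end{equation}
We may assume $\cg b(x)>0$, so that $x$ is within distance $R$ of $Q$.

If $\ell\ge1$ or $x\in2\sqrt nQ$, then $M\chi_Q(x)\gtrsim1$. In this case
\eqref{3.1} follows from $\fai(x,\theta\lambda)\ls(1+\theta^r)w(x)$.

Otherwise $\ell<1$, and the distance $d$ from $x$ to the centre of $Q$ is at
least $\sqrt n\,\ell$. If $\psi\in\cd_{N,R}$, $t<1$ and $\psi_t*b(x)\ne0$,
then $d\le2Rt$. Also $\|b\|_1\ls\lambda|Q|$ by \eqref{2.3}. Subtracting from
$\psi_t(x-\cdot)$ its Taylor polynomial of degree $m$ at the centre of $Q$, we
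obtain
$$|\psi_t*b(x)|\ls\ell^{m+1}t^{-n-m-1}\|b\|_1\ls\lambda(\ell/d)^{n+m+1}.$$
Hence $\fai(x,\cg b(x))\ls(\ell/d)^{nr}w(x)$ by \eqref{2.1}. Since
$Q\subset Q(x,3d)$ and $3d\le6R$, we have $(\ell/d)^n\ls M\chi_Q(x)$. This
proves \eqref{3.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.3}]
If $f=\sum_ib_i$ in $\cd'$, then $\cg f\le\sum_i\cg b_i$. Lemmas
\ref{l2.2}(i) and \ref{l3.4} give
$$\rho(\cg f/\lambda)\ls\sum_i\fai\big(Q_i,\|b_i\|_{L^q_\fai(Q_i)}/\lambda\big)
\qquad(\lambda>0).$$
This proves the inclusion. Applied to the tails of the series, it also proves
the convergence.
\end{proof}

\section{A dyadic decomposition of distributions}\label{s4}

In this section we decompose any distribution whose grand maximal function is
finite almost everywhere.

\begin{theorem}\label{t4.1}
Given $N,s\in\mathbb N$ and $R>0$, there are constants $C,K\ge1$, depending
only on $n,N,s,R$, with the following property. Let $f\in\cd'$ be such that
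$\cg f=\cg_{N,R}f$ is finite almost everywhere. For $k\in\mathbb Z$, let
$\Omega_k:=\{\cg f>2^k\}$, and let $\cq_k$ be the family of maximal cubes
among the dyadic cubes of side at most $1$ contained in $\Omega_k$. Then there
are functions $b_{k,Q}$, $Q\in\cq_k$, such that
\begin{enumerate}
\item[\rm(i)] $f=\sum_k\sum_{Q\in\cq_k}b_{k,Q}$, unconditionally in $\cd'$;
\item[\rm(ii)] $b_{k,Q}$ is supported in $KQ$, and is orthogonal to $\cp_s$ if
$\ell(KQ)<1$;
\item[\rm(iii)] $\sum_{Q\in\cq_k}|b_{k,Q}|\le C2^k\chi_{\Omega_k}$ almost
everywhere.
\end{enumerate}
\end{theorem}

Increasing $s$ strengthens the conclusion, so we assume $s\ge n+N$. Put
$L:=N+2$, and fix a power $\delta$ of $1/2$ with $(2L+1)\delta\le1$ and
$4L\sqrt n\,\delta<R$. We shall take $K:=1/\delta$.

\subsection{The lifting}

Let $Z:=[0,1)^n$, let $X:=\rn\times Z^{L-1}$, and define $\pi:X\to\rn$ by
$\pi(y_1,\dots,y_L):=y_1+\cdots+y_L$. For a locally bounded Borel function $F$
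on $X$, its average over the fibres of $\pi$ is
$$\pi_*F(x):=\int_{Z^{L-1}}F(x-y_2-\cdots-y_L,y_2,\dots,y_L)\,dy_2\cdots dy_L.$$
The operator $\pi_*$ is positive, $\pi_*1=1$, and
$\pi_*((g\circ\pi)F)=g\,\pi_*F$.

Let $\ci$ be the family of dyadic cubes of $\mathbb R^{nL}$ contained in $X$.
They have side at most $1$. For $I=I_1\times\cdots\times I_L\in\ci$ of side
$\ell$, let $x_I\in\ell\mathbb Z^n$ be the image under $\pi$ of its lower
corner. Then
\begin{equation}\label{4.1}
\beta_I:=\pi_*\chi_I=\chi_{I_1}*\cdots*\chi_{I_L}
=|I|\,\ell^{-n}\beta\Big(\frac{\cdot-x_I}{\ell}\Big),
\end{equation}
where $\beta$ is the convolution of $L$ copies of $\chi_Z$. This is a
probability density of class $C^{L-2}=C^N$. Indeed, it is a tensor product; in
one variable it is continuous for $L=2$, and each further convolution adds a
derivative. The support of $\beta_I$ is
$$S_I:=x_I+[0,L\ell]^n=\overline{\pi(I)}.$$
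In particular, $J\subset I$ implies $S_J\subset S_I$. Below, $I'$ ranges over
the dyadic children of $I$. Applying $\pi_*$ to the corresponding identities
for indicators gives
\begin{equation}\label{4.2}
\beta_I=\sum_{I'}\beta_{I'},\qquad
\sum_{\ell(I)=2^{-j}}\beta_I=1\quad(j\in\mathbb N).
\end{equation}

We first check that $f$ can be tested against these splines.

\begin{lemma}\label{l4.2}
The distribution $f$ has order at most $N$, and so extends to $C_c^N(\rn)$. If
$g\in C^N(\rn)$ is supported in a cube $S$ of side $\sigma\le2L\delta$, then
\begin{equation}\label{4.3}
|\langle f,g\rangle|\ls\Big(\inf_S\cg f\Big)
\max_{|\alpha|\le N}\sigma^{n+|\alpha|}\|\partial^\alpha g\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
First let $g\in\cd$ be supported in $2S$, and let $x\in S$. Put
$t:=2\sqrt n\,\sigma/R<1$ and $\psi(z):=t^ng(x-tz)$. Then $\psi$ is supported
in $B(0,R)$ and $\langle f,g\rangle=\psi_t*f(x)$, which gives \eqref{4.3}. As
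$\inf_S\cg f$ is finite, a partition of unity shows that
$|\langle f,g\rangle|\le C_{f,E}\|g\|_{C^N}$ for all $g\in\cd$ supported in a
compact set $E$. Mollification extends both estimates to $C^N$ functions.
\end{proof}

\subsection{The differences}

If $\ell(I)>\delta$, set $P_I:=0$. Otherwise, let $P_I\in\cp_s$ be the unique
polynomial such that
\begin{equation}\label{4.4}
\langle f-P_I,u\beta_I\rangle=0\qquad\text{for all }u\in\cp_s.
\end{equation}
For every $I\in\ci$, define
$$\mu_I:=\inf_{S_I}\cg f<\infty,\qquad
D_I:=\sum_{I'}\big((P_{I'}-P_I)\circ\pi\big)\chi_{I'},\qquad
d_I:=\pi_*D_I=\sum_{I'}P_{I'}\beta_{I'}-P_I\beta_I.$$
The $D_I$ play the role of martingale differences on $X$. Note that $d_I$ is
supported in $S_I$ and that $J\subset I$ implies $\mu_J\ge\mu_I$.

\begin{lemma}\label{l4.3}
{\rm(i)} If $J$ is $I$ or a child of $I$, then $|P_J|\ls\mu_I$ on $S_J$.

{\rm(ii)} If $\ell(I)\le\delta$, then $d_I$ is orthogonal to $\cp_s$.

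{\rm(iii)} For $g\in\cd$, the series $\sum_{I\in\ci}\int d_Ig$ converges
absolutely to $\langle f,g\rangle$.
\end{lemma}

\begin{proof}
(i) We may assume $\ell(J)\le\delta$. Let $\{e_\nu\}$ be a real orthonormal
basis of $\cp_s$ in $L^2(\beta\,dx)$, and put
$e_{\nu,J}:=e_\nu((\cdot-x_J)/\ell(J))$. By \eqref{4.1},
\begin{equation}\label{4.5}
P_J=\sum_\nu\big\langle f,\,e_{\nu,J}\beta_J/|J|\big\rangle\,e_{\nu,J}.
\end{equation}
The test functions here are supported in $S_I$, and their derivatives of order
$|\alpha|\le N$ are $O(\ell(J)^{-n-|\alpha|})$. Also $|e_{\nu,J}|\ls1$ on
$S_J$. So \eqref{4.3} with $S=S_I$ proves (i).

(ii) For $g\in C^\infty(\rn)$, put
$\varepsilon_I:=\langle f-P_I,g\beta_I\rangle$. By \eqref{4.2},
\begin{equation}\label{4.6}
\int d_Ig=\varepsilon_I-\sum_{I'}\varepsilon_{I'}.
\end{equation}
If $g\in\cp_s$ and $\ell(I)\le\delta$, every term on the right is zero by
\eqref{4.4}.

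(iii) In this part constants may depend on $f$ and $g$. Only cubes $I$ with
$S_I$ meeting the support of $g$ contribute. Their sets $S_I$ lie in a fixed
compact set, so by \eqref{4.2} those of any one generation satisfy
$\sum|I|=\int\sum\beta_I\ls1$.

Take such an $I$ with $\ell:=\ell(I)\le\delta$. Since $f$ has order at most
$N$, \eqref{4.5} gives $|P_I|\ls\ell^{-n-N}$ on $S_I$. Let $T$ be the Taylor
polynomial of $g$ of degree $s$ at $x_I$. By \eqref{4.4} and \eqref{4.1},
$$|\varepsilon_I|=|\langle f-P_I,(g-T)\beta_I\rangle|
\ls\|(g-T)\beta_I\|_{C^N}+\ell^{-n-N}\|(g-T)\beta_I\|_1
\ls|I|\,\ell^{s+1-n-N}\le|I|\,\ell.$$
Thus $\sum_I|\varepsilon_I|<\infty$. Summing \eqref{4.6} over $\ci$ leaves
$\sum_{\ell(I)=1}\varepsilon_I$. This equals $\langle f,g\rangle$ by
\eqref{4.2}, because $P_I=0$ for these cubes.
\end{proof}

\subsection{The stopping time}

\begin{proof}[Proof of Theorem \ref{t4.1}]
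If $\mu_I=0$, then $d_I=0$ by Lemma \ref{l4.3}(i). The other cubes are
partitioned into the families
$$\ci_k:=\{I\in\ci:2^k<\mu_I\le2^{k+1}\},\qquad k\in\mathbb Z.$$
Let $J$ be a maximal cube of $\ci_k$. The dyadic cube $x_J+[0,\ell(J))^n$ lies
in $S_J\subset\Omega_k$, hence in exactly one $Q\in\cq_k$. We assign $J$ to
this $Q$; then $\ell(J)\le\ell(Q)$ and $S_J\subset(2L+1)Q\subset KQ$. Let
$E_{k,Q}\subset X$ be the union of the cubes assigned to $Q$. For fixed $k$,
these sets are disjoint, and $\pi(E_{k,Q})\subset\Omega_k\cap KQ$.

Define
$$\ci_{k,Q}:=\{I\in\ci_k:I\subset E_{k,Q}\},\qquad
b_{k,Q}:=\sum_{I\in\ci_{k,Q}}d_I\in\cd'.$$
The families $\ci_{k,Q}$ partition $\ci_k$, so Lemma \ref{l4.3}(iii) shows
that these series converge and that (i) holds. Every $I\in\ci_{k,Q}$ has
$S_I\subset KQ$ and $\ell(I)\le\ell(Q)$. If $\ell(KQ)<1$, then
$\ell(Q)<\delta$. So (ii) follows from Lemma \ref{l4.3}(ii).

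To prove (iii), fix $j\in\mathbb N$ and $y\in E_{k,Q}$. Let
$I^0\supset I^1\supset\cdots$ be the cubes of $\ci$ containing $y$, where
$\ell(I^i)=2^{-i}$. Such a cube belongs to $\ci_{k,Q}$ exactly when it belongs
to $\ci_k$. Since $\mu_{I^i}$ is nondecreasing in $i$, the indices $i\le j$
for which this happens form an interval $\{a,\dots,c\}$, if there are any.
Therefore, by Lemma \ref{l4.3}(i),
$$\Bigg|\sum_{I\in\ci_{k,Q},\ \ell(I)\ge2^{-j}}D_I(y)\Bigg|
=\big|P_{I^{c+1}}(\pi y)-P_{I^a}(\pi y)\big|
\ls\mu_{I^c}+\mu_{I^a}\ls2^k.$$
The sum vanishes outside $E_{k,Q}$. Applying $\pi_*$, we see that the
corresponding partial sums of $b_{k,Q}$ are bounded by
$C2^k\pi_*\chi_{E_{k,Q}}$, uniformly in $j$. Hence
$|\langle b_{k,Q},g\rangle|\le C2^k\int|g|\,\pi_*\chi_{E_{k,Q}}$ for all
$g\in\cd$. This means that $b_{k,Q}$ is a bounded function with
$|b_{k,Q}|\le C2^k\pi_*\chi_{E_{k,Q}}$ almost everywhere. Finally,
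$$\sum_{Q\in\cq_k}\pi_*\chi_{E_{k,Q}}
\le\pi_*(\chi_{\Omega_k}\circ\pi)=\chi_{\Omega_k},$$
which proves (iii).
\end{proof}

\section{The atomic characterization}\label{s5}

We now measure the pieces of Theorem \ref{t4.1} with $\fai$.

\begin{theorem}\label{t5.1}
Let $\fai$ be a growth function, $q\in(q(\fai),\infty]$ and $R>0$, and let
$s\ge m(\fai)$ and $N\ge m(\fai)+1$ be integers. Then
$$h_{\fai,N,R}(\rn)=h^{\fai,q,s}(\rn)$$
with equivalent quasi-norms.
\end{theorem}

\begin{proof}
One inclusion is Theorem \ref{t3.3}. For the other, let
$f\in h_{\fai,N,R}(\rn)$. Then $\cg f$ is finite almost everywhere, and
Theorem \ref{t4.1} writes $f$ as a sum of $(\infty,s)$-blocks $b_{k,Q}$ on the
cubes $KQ$, with $\|b_{k,Q}\|_\infty\ls2^k$. Applying \eqref{2.3} to $\chi_Q$
on $KQ$ gives $\fai(KQ,t)\ls\fai(Q,t)$. The cubes of $\cq_k$ are disjoint
subsets of $\Omega_k$. Thus, for $\lambda>0$,
\begin{align*}
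\sum_{k,Q}\fai\Big(KQ,\frac{\|b_{k,Q}\|_\infty}\lambda\Big)
&\ls\sum_k\fai\Big(\Omega_k,\frac{2^k}\lambda\Big)
=\int_\rn\sum_{k:\,2^k<\cg f(x)}\fai\Big(x,\frac{2^k}\lambda\Big)\,dx\\
&\ls\int_\rn\sum_{k:\,2^k<\cg f(x)}\Big(\frac{2^k}{\cg f(x)}\Big)^p
\fai\Big(x,\frac{\cg f(x)}\lambda\Big)\,dx
\ls\rho\Big(\frac{\cg f}\lambda\Big).
\end{align*}
Since $\|b\|_{L^q_\fai(Q)}\le\|b\|_\infty$, this and \eqref{2.1} yield
\begin{equation}\label{5.1}
\Lambda_q(\{b_{k,Q}\})\le\Lambda_\infty(\{b_{k,Q}\})\ls\|\cg f\|_\fai.
\end{equation}
This is the required estimate.
\end{proof}

\begin{remark}
Theorem \ref{t5.1} contains \cite[Theorem 5.1]{yy}, which assumes
$R=2^{3(10+n)}$, $N>s$ and $N\ge N_\fai$ for a certain
$N_\fai\ge m(\fai)+2$. The proof shows that single-atoms may be omitted. It
also gives the equivalence of all the grand maximal functions in
\cite[Theorem 3.2]{yy}. Indeed, translating the test function shows that the
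nontangential version of $\cg_{N,R}f$ lies between $\cg_{N,R}f$ and
$\cg_{N,R+1}f$.
\end{remark}

From now on we fix $N\ge m(\fai)+1$ and $R>0$, and write $h_\fai(\rn)$ for
$h_{\fai,N,R}(\rn)$.

\section{The dual space of $h_\fai(\rn)$}\label{s6}

Fix an integer $s\ge m(\fai)$, and let $g\in L^1_\loc(\rn)$. If $\ell(Q)<1$,
let $\Pi_Qg\in\cp_s$ be determined by $\int_Q(g-\Pi_Qg)u=0$ for all
$u\in\cp_s$. If $\ell(Q)\ge1$, put $\Pi_Qg:=0$.

\begin{definition}\label{d6.1}
The space $\bmo_\fai(\rn)$ consists of all $g\in L^1_\loc(\rn)$ with
$$\|g\|_{\bmo_\fai}:=\sup_Q\frac1{\|\chi_Q\|_\fai}\int_Q|g-\Pi_Qg|<\infty.$$
\end{definition}

The supremum includes $Q=\rn$ when $\fai(\rn,1)<\infty$. In \cite{yy} the
suprema over small cubes, large cubes and $\rn$ are added, which gives an
equivalent norm.

Let $V$ be the space of finite sums of $(\infty,s)$-blocks. Equivalently, $V$
consists of the bounded functions supported in some cube $Q$ with
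$\ell(Q)\ge1$. It is dense in $h_\fai(\rn)$ by Theorems \ref{t5.1} and
\ref{t3.3}. For $f\in V$ supported in such a $Q$, we have
\begin{equation}\label{6.1}
\cg f\ls\|f\|_\infty\chi_{Q^+},
\end{equation}
where $Q^+$ is the concentric cube of side $\ell(Q)+2R$, and $(\rn)^+:=\rn$.

\begin{theorem}\label{t6.2}
Let $\fai$ be a growth function. Then $[h_\fai(\rn)]^*=\bmo_\fai(\rn)$, in the
following sense.

{\rm(i)} If $g\in\bmo_\fai(\rn)$, the functional $f\mapsto\int fg$ on $V$
extends uniquely to a bounded functional on $h_\fai(\rn)$, of norm at most
$C\|g\|_{\bmo_\fai}$.

{\rm(ii)} Every $\cl\in[h_\fai(\rn)]^*$ arises in this way from a unique
$g\in\bmo_\fai(\rn)$, and $\|g\|_{\bmo_\fai}\le C\|\cl\|$.
\end{theorem}

\begin{proof}
(i) Let $f\in V$, and enumerate the blocks of Theorem \ref{t4.1} as $b_i$, on
cubes $Q_i$. Part (iii) of that theorem gives
$$\sum_i|b_i|\ls\sum_k2^k\chi_{\Omega_k}\le2\,\cg f.$$
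By \eqref{6.1}, $\cg f$ is bounded, so the series converges almost everywhere
to its distributional sum $f$. Also $g\,\cg f$ is integrable, by \eqref{6.1}
and Definition \ref{d6.1}. Dominated convergence and the cancellation of the
blocks now give
$$\Big|\int fg\Big|=\Big|\sum_i\int_{Q_i}b_i\,(g-\Pi_{Q_i}g)\Big|
\le\|g\|_{\bmo_\fai}\sum_i\|b_i\|_\infty\|\chi_{Q_i}\|_\fai
\ls\|g\|_{\bmo_\fai}\|f\|_{h_\fai}.$$
The last step uses Lemma \ref{l2.2}(ii) and \eqref{5.1}. Since $V$ is dense,
(i) follows.

(ii) Fix a cube $Q$ with $\ell(Q)\ge1$. Suppose that the functions $f_j$ are
uniformly bounded, supported in $Q$, and tend to $0$ almost everywhere. Take
$w:=\fai(\cdot,1)$, $p\in(0,i(\fai))$ and $r\in(q(\fai),\infty)$. Recall that
$\cg f_j\ls M_{2R+1}f_j$. By \eqref{6.1}, \eqref{2.1}, H\"older's inequality
and \eqref{2.4},
$$\rho(\cg f_j)\ls\int_{Q^+}(\cg f_j)^pw
\ls w(Q^+)^{1-p/r}\Big(\int_Q|f_j|^rw\Big)^{p/r}\longrightarrow0.$$
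Hence $\cl(f_j)\to0$. It follows that $E\mapsto\cl(\chi_E)$ is a countably
additive complex measure on $Q$ which vanishes on null sets. By the
Radon--Nikodym theorem, it has a unique density in $L^1(Q)$. Approximation by
simple functions shows that this density represents $\cl$ on $L^\infty(Q)$.
The densities agree on overlaps, so there is a unique $g\in L^1_\loc(\rn)$
with $\cl(f)=\int fg$ for all $f\in V$.

Now let $Q$ be any cube. Choose $v$ supported in $Q$ with $|v|\le1$ and
$v(g-\Pi_Qg)=|g-\Pi_Qg|$ on $Q$. Rescaling an orthonormal basis of $\cp_s$ on
the unit cube, as in \eqref{4.5}, shows that $|\Pi_Qv|\ls1$ on $Q$. So
$b:=(v-\Pi_Qv)\chi_Q$ is an $(\infty,s)$-block on $Q$ with $\|b\|_\infty\ls1$.
Theorem \ref{t3.3} gives $\|b\|_{h_\fai}\ls\|\chi_Q\|_\fai$. Therefore
$$\int_Q|g-\Pi_Qg|=\int_Qb\,(g-\Pi_Qg)=\int bg=\cl(b)
\ls\|\cl\|\,\|\chi_Q\|_\fai,$$
which completes the proof.
\end{proof}

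\begin{remark}
By Theorem \ref{t5.1}, $\bmo_\fai(\rn)$ is also the dual of
$h^{\fai,\infty,s}(\rn)$. Thus Theorem \ref{t6.2} contains
\cite[Theorem 7.1 and Corollary 7.1]{yy} for every $s\ge m(\fai)$, whether or
not $\fai(\rn,1)$ is finite.
\end{remark}

\end{document}
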